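\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\SSS}{\mathbb S}
\newcommand{\hnr}{{\mathbb H}^n_{\mathbb R}}
\newcommand{\N}{\mathscr N}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\bs}{\backslash}
\newcommand{\wt}{\widetilde}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1. }}

\title{Counting common perpendiculars between\\
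divergent geodesics without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic formula of Parkkonen and Paulin
for the number of common perpendiculars between two divergent geodesics
in a finite volume real hyperbolic orbifold, with the same constant and
error term. No dynamics is used. We reduce the count to Dirichlet's
divisor problem for two Euclidean lattices and to a formula of Mertens
type for two cusps, which we deduce from the Poincar\'e inequality.
\end{abstract}

\section{Introduction}

Let $M=\Ga\bs\hnr$ be the quotient of the real hyperbolic space of
dimension $n\geq 2$ by a discrete group of isometries, possibly with
torsion. We assume that $M$ has finite volume and is not compact. A
geodesic line in $M$ is {\em divergent} if it eventually leaves every
compact set, in both directions of time. Let $D^-$ and $D^+$ be the
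images of two such lines, possibly equal, and let $\Ga^\pm$ be the
(finite) stabiliser in $\Ga$ of a lift of $D^\pm$. We write
$\N_{D^-,D^+}(s)$ for the number of common perpendiculars from $D^-$ to
$D^+$ of length at most $s$, weighted by their orbifold multiplicities,
see Equation \eqref{eq:defN}. The aim of this note is to give a short
proof of the following result \cite[Theorems 1 and 7]{PP2}, in which
$\BB^k$ and $\SSS^k$ are the Euclidean unit ball and sphere of
dimension $k$.

\begin{theo}[Parkkonen--Paulin]\label{theo:main}
As $s\to+\infty$, we have
\[
\N_{D^-,D^+}(s)=
\frac{(n-1)\,\Vol(\BB^{n-1})^2}
{2^{n-2}\,\Vol(\SSS^{n-1})\,|\Ga^-|\,|\Ga^+|\,\Vol M}
\;s^2\,e^{(n-1)s}+\bigO\big(s\,e^{(n-1)s}\big)\,.
\]
\end{theo}

The constant is the one of \cite{PP2}, see Remark \ref{rem:constant}.
For $\Ga=\PSL_2(\ZZ)$ and the imaginary axis, the statement amounts to
Ingham's estimate \cite{Ing} in the binary additive divisor problem, and
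the error term cannot be improved \cite[\S 7]{PP2}. See \cite{PP3} for
the application to imaginary quadratic fields. Logarithmic factors caused
by a single divergent geodesic in a surface appear earlier in
\cite{OS,KK}.

The only previous proof of Theorem \ref{theo:main} that we know is the
original one. It first counts the common perpendiculars between a convex
set and a divergent geodesic, then repeats the argument at the other
extremity. Each round requires a slicing, a control of exceptional
classes and multiplicities, and a separate case for reversible geodesics.
Its input is the effective counting theorem \cite[Theorem 15]{PP1}, which
rests on skinning measures and on the exponential mixing of the geodesic
flow.

From \cite{PP2} we keep the idea of summing along the orbits of the cusp
stabilisers with Gauss's lattice point estimate. We make three changes.
Firstly, we count elements of $\Ga$ instead of arcs, which disposes
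exactly of multiplicities and reversibility. Secondly, a closed formula
for the distance between two lines (Section \ref{sec:geom}) lets us treat
both extremities at once, and the count within one double class becomes
Dirichlet's divisor problem. Thirdly, and this is the main point, the sum
over the double classes does not require their asymptotic number. A
logarithmic average with bounded error is enough. It compares to the
asymptotic number as Mertens' estimate
$\sum_{p\leq x}\frac{\ln p}{p}=\ln x+\bigO(1)$ compares to the prime
number theorem, and it has an elementary proof: a suitable incomplete
Eisenstein series has a bounded Laplacian, hence stays at bounded $L^2$
distance from its mean (Section \ref{sec:mertens}). We conclude in
Section \ref{sec:count}.

The statement of this average (Proposition \ref{prop:mertens}) is not
new. It follows by partial summation from the deeper effective count of
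the arcs between two cusp neighbourhoods \cite[Corollary 21]{PP1}, see
also \cite{Cos,BHP} for earlier counts. For surfaces, a closely related
and sharper estimate is obtained in \cite[Theorem 3.6]{KK} from the
theory of Eisenstein series. We use none of these results. The double
class decomposition and the unfolding are classical
\cite[Chap.~2, 3]{Iwa}, and so is the use of the disjointness of
horoballs for counting, see \cite{Sul}. The companion theorems of
\cite{PP2}, on general convex sets and on complex and quaternionic
hyperbolic orbifolds, are not considered here.

\section{Geometric and analytic background}\label{sec:back}

Let $\delta=n-1$. We use the upper halfspace model
$\hnr=\{z=(x,y):x\in\RR^\delta,\ y>0\}$, with boundary
$\RR^\delta\cup\{\infty\}$ and volume element $y^{-\delta-1}dx\,dy$. We
write $y(z)$ for the last coordinate of $z$ and $|z|$ for its Euclidean
norm. On functions of $u=\ln y$ alone, the Laplacian is
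$\Delta=\partial_u^2-\delta\,\partial_u$. Hence for every smooth function
$\chi$, we have
\begin{equation}\label{eq:laplace}
\Delta \ln y=-\delta\quad\text{and}\quad
\Delta\big(y^\delta\chi(\ln y)\big)=y^\delta\,(\chi''+\delta\chi')(\ln y)\,.
\end{equation}

A {\em cusp chart} is an isometry $\sigma$ of $\hnr$ such that
$\sigma\infty$ is a parabolic fixed point of $\Ga$. We use the standard
description of the ends of $M$, see \cite{Bow} or \cite[Chap.~12]{Rat}.
\begin{itemize}
\item The stabiliser of $\infty$ in $\sigma^{-1}\Ga\sigma$ preserves $y$.
Its translations form a subgroup $\La_\sigma$ of finite index, which is a
lattice in $\RR^\delta$. We denote its covolume by $V_\sigma$.
\item If $h\geq 1$ is large enough, the horoball $H=\{y\geq h\}$ is
disjoint from its images by the elements of $\sigma^{-1}\Ga\sigma$ that
do not fix $\infty$. The image of $\sigma H$ in $M$ is then a {\em cusp
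neighbourhood}. The orbifold $M$ is the union of a compact set and of
finitely many pairwise disjoint cusp neighbourhoods.
\end{itemize}
In particular, both endpoints of a lift of a divergent geodesic are
parabolic fixed points. An element of $\Ga$ fixing these two points fixes
the lift pointwise, since it preserves the horospheres centred at them.
This is why $\Ga^\pm$ is finite.

Implied constants may depend on $\Ga$ and on the cusp charts under
consideration.

\begin{lemm}\label{lem:packing}
Let $\sigma$ be a cusp chart. Uniformly in $z\in\hnr$ and $t\geq 0$, we
have
\[
\card\{g\in\La_\sigma\bs\sigma^{-1}\Ga\;:\;y(gz)\geq e^{-t}\}
=\bigO(e^{\delta t})\,.
\]
\end{lemm}

\begin{proof}
Any two of the horoballs $g^{-1}H$ are equal or disjoint, and each one
arises from the same finite number of classes $\La_\sigma g$. If
$y(gz)\geq e^{-t}$, then $d(z,g^{-1}H)\leq t+\ln h$, so that $g^{-1}H$
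contains a ball of radius $1$ lying in the ball $B(z,t+\ln h+2)$. The
latter has volume $\bigO(e^{\delta t})$.
\end{proof}

We identify the functions on $M$ with the $\Ga$-invariant functions on
$\hnr$. Let $\|\cdot\|$ be the norm of $L^2(M)$ and let $\overline f$ be
the mean of $f$ on $M$. The next lemma is a well-known form of the
Poincar\'e inequality, whose proof we include.

\begin{lemm}\label{lem:poincare}
Uniformly over the smooth compactly supported functions $f:M\to\RR$, we
have $\|f-\overline f\,\|=\bigO(\|\Delta f\|)$.
\end{lemm}

\begin{proof}
Fix a smooth function $\beta$ on $M$ equal to $\ln y$ in each of the
finitely many cusp neighbourhoods, read in its chart. Then $\nabla\beta$
is bounded, and $\delta+\Delta\beta$ is supported in a compact set $K$ by
Equation \eqref{eq:laplace}. Fix a ball $B$ in $\hnr$ whose image
contains $K$. The fibres of $B\to M$ have bounded cardinality. Hence by
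the usual Poincar\'e inequality in $B$, there is $c\in\RR$ such that
$u=f-c$ satisfies $\int_Ku^2=\bigO(\|\nabla f\|^2)$. Green's formula
gives
\[
\delta\,\|u\|^2=\int_Mu^2\,(\delta+\Delta\beta)
+2\int_Mu\,\langle\nabla f,\nabla\beta\rangle
=\bigO\big(\|\nabla f\|^2+\|u\|\,\|\nabla f\|\big)\,,
\]
with no boundary term since $u$ is bounded and the cross-sections of the
cusps have areas tending to $0$. Thus
$\|f-\overline f\,\|\leq\|u\|=\bigO(\|\nabla f\|)$. We conclude since
\[
\|\nabla f\|^2=-\int_M(f-\overline f\,)\,\Delta f
\leq\|f-\overline f\,\|\,\|\Delta f\|\,.\qedhere
\]
\end{proof}

\section{A lemma on pairs of geodesic lines}\label{sec:geom}

Let $L$ be the geodesic line with endpoints $0$ and $\infty$. The
inversion $J:z\mapsto z/|z|^2$ is an isometry of $\hnr$ that preserves
$L$ and swaps its endpoints.

Let $g$ be an isometry of $\hnr$ that does not fix $\infty$, and let
$a_g=g\infty$ and $b_g=g^{-1}\infty$. Then $g$ is the inversion in the
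unit sphere centred at $b_g$ followed by a similarity, whose ratio we
denote by $\rho_g>0$. Hence
\begin{equation}\label{eq:inversion}
|gz-a_g|=\frac{\rho_g}{|z-b_g|}\quad\text{and}\quad
y(gz)=\frac{\rho_g\;y(z)}{|z-b_g|^2}\,.
\end{equation}
The first formula shows that $\rho_{g^{-1}}=\rho_g$. The second one shows
that $\rho_g=\lim_{|z|\to\infty}|z|^2\,y(gz)/y(z)$. Since
$y(Jgz)=y(gz)/|gz|^2$ and $gJ=(Jg^{-1})^{-1}$, if $a_g,b_g\neq0$, we
therefore have
\begin{equation}\label{eq:flip}
\rho_{Jg}=\frac{\rho_g}{|a_g|^2}\quad\text{and}\quad
\rho_{gJ}=\frac{\rho_g}{|b_g|^2}\,.
\end{equation}

For $R\geq1$, we say that an isometry $g$ is {\em $R$-reduced} if
$g\infty\neq\infty$ and $|a_g|,|b_g|\geq R$. The {\em flips} of an
isometry $g$ are $g$, $Jg$, $gJ$ and $JgJ$. They all give the same value
of $d(L,gL)$, and they correspond to the four choices of an end of $L$
and an end of $gL$.

\begin{lemm}\label{lem:geom}
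Let $g$ be an isometry of $\hnr$.

\smallskip\noindent
(i) If $g$ is $1$-reduced, then
$\displaystyle\Big|\cosh d(L,gL)-\frac{2\,|a_g|\,|b_g|}{\rho_g}\Big|\leq1$.

\smallskip\noindent
(ii) If $d(L,gL)>0$, then some flip of $g$ is $1$-reduced.

\smallskip\noindent
(iii) If $g$ is $R$-reduced with $R\geq\max\{3,\rho_g\}$, then
$d(L,gL)>0$ and none of $Jg$, $gJ$, $JgJ$ is $1$-reduced.
\end{lemm}

\begin{proof}
(i) The endpoints $p=a_g$ and $q=g0$ of $gL$ lie in $\RR^\delta$. The
points of $gL$ are
\[
z=\big((1-\lambda)p+\lambda q,\;\sqrt{\lambda(1-\lambda)}\;|p-q|\big)
\quad\text{for }0<\lambda<1\,,
\]
and they satisfy $|z|^2=(1-\lambda)|p|^2+\lambda|q|^2$. Since
$\cosh d(z,L)=|z|/y(z)$, we obtain
\[
\cosh d(L,gL)=\inf_{0<\lambda<1}\frac1{|p-q|}
\Big(\frac{|p|^2}{\lambda}+\frac{|q|^2}{1-\lambda}\Big)^{1/2}
=\frac{|p|+|q|}{|p-q|}\,.
\]
(For $n=2$, this classical formula is also used in \cite[\S 7]{PP2}.) The
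claim follows, because $\big||q|-|p|\big|\leq|p-q|$ and
$|p-q|=\rho_g/|b_g|$ by Equation \eqref{eq:inversion}.

\smallskip
(ii) The lines $L$ and $gL$ have no common endpoint. Hence every flip $k$
of $g$ moves $\infty$ and has $a_k,b_k\neq0$. A flip $k$ with maximal
$\rho_k$ is $1$-reduced by Equation \eqref{eq:flip}.

\smallskip
(iii) By (i), we have $\cosh d(L,gL)\geq2R-1>1$. Moreover
$|g0|\geq|a_g|-\rho_g/|b_g|\geq2$. Hence the three points
$a_{Jg}=Ja_g$, $b_{gJ}=Jb_g$ and $a_{JgJ}=Jg0$ have norm less than $1$.
\end{proof}

\section{A Mertens formula for pairs of cusps}\label{sec:mertens}

Let $\sigma$ and $\tau$ be two cusp charts, let $G=\sigma^{-1}\Ga\tau$
and let $G^*=\{g\in G:g\infty\neq\infty\}$. For
$(\lambda,\mu)\in\La_\sigma\times\La_\tau$, replacing $g\in G^*$ by
$\lambda g\mu^{-1}$ has the effect
\begin{equation}\label{eq:action}
(a_g,\,b_g,\,\rho_g)\mapsto(a_g+\lambda,\,b_g+\mu,\,\rho_g)\,.
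\end{equation}
In particular, this action of $\La_\sigma\times\La_\tau$ on $G^*$ is
free. With $[g]$ ranging over $\La_\sigma\bs G^*/\La_\tau$, we define,
for every $t\in\RR$,
\[
S(t)=\sum_{[g]\,:\;\rho_g\geq e^{-t}}\rho_g^{\,\delta}\,.
\]

\begin{prop}\label{prop:mertens}
The map $g\mapsto\rho_g$ is bounded on $G^*$, and for $t\geq0$, we have
\[
S(t)=\frac{2^\delta\,V_\sigma V_\tau}{\Vol(\SSS^\delta)\,\Vol M}\;t+\bigO(1)\,.
\]
\end{prop}

\begin{proof}
After conjugating $\Ga$, we may assume that $\tau$ is the identity. Let
$P$ be a fundamental parallelepiped for $\La_\tau$.

\step{1} We bound the increments of $S$. Each double class has a
representative $g$ with $b_g\in P$, and the point $g(0,1)$ has height
$\rho_g/(1+|b_g|^2)$ by Equation \eqref{eq:inversion}. As $P$ is bounded,
Lemma \ref{lem:packing} shows that for $t\geq0$, there are
$\bigO(e^{\delta t})$ double classes with $\rho_g\geq e^{-t}$. Hence
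$\rho_g$ is bounded, the nondecreasing function $S$ is finite, and
\begin{equation}\label{eq:increments}
S(t+1)-S(t)=\bigO(1)\quad\text{uniformly in }t\in\RR\,.
\end{equation}

\step{2} We construct an almost constant function on $M$. Fix a smooth
nondecreasing function $\chi$ equal to $0$ on $]-\infty,0]$ and to $1$ on
$[1,+\infty[\,$. For $t\geq0$, let $\chi_t(u)=\chi(u+t+1)-\chi(u)$. This
function takes its values in $[0,1]$, equals $1$ on $[-t,0]$, vanishes
outside $[-t-1,1]$ and has integral $t+1$. Let
\[
\phi_t(y)=y^\delta\chi_t(\ln y)\quad\text{and}\quad
F_t(z)=\sum_{g\in\La_\sigma\bs G}\phi_t\big(y(gz)\big)\,.
\]
Since $z\mapsto\phi_t(y(z))$ has compact support modulo $\La_\sigma$, the
sum is locally finite and defines a smooth compactly supported function
on $M$. By unfolding,
\[
\int_MF_t=V_\sigma\int_0^{+\infty}\phi_t(y)\,\frac{dy}{y^{\delta+1}}
=V_\sigma\,(t+1)\,.
\]
By Equation \eqref{eq:laplace}, a class $g$ contributes to
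$\Delta F_t(z)$ only if $\ln y(gz)$ lies in $[-t-1,-t]$ or in $[0,1]$. By
Lemma \ref{lem:packing}, there are $\bigO(e^{\delta t})$ terms of the
first kind, each of size $\bigO(e^{-\delta t})$, and $\bigO(1)$ terms of
the second kind, each of size $\bigO(1)$. Thus $\Delta F_t(z)=\bigO(1)$
uniformly in $z$ and $t$. As $M$ has finite volume, Lemma
\ref{lem:poincare} gives $\|F_t-\overline{F_t}\|=\bigO(1)$. The box
$W=P\times[1,e]$ is relatively compact in $\hnr$, so the fibres of
$W\to M$ have bounded cardinality, and the Cauchy--Schwarz inequality
yields
\begin{equation}\label{eq:box}
\int_WF_t=\frac{V_\sigma\,\Vol W}{\Vol M}\;t+\bigO(1)\,.
\end{equation}

\step{3} We compute the same integral by unfolding along $\La_\tau$. The
elements of $G$ that fix $\infty$ form finitely many classes modulo
$\La_\sigma$. They contribute $\bigO(1)$, since $\phi_t\leq e^\delta$.
The group $\La_\tau$ acts freely on the remaining classes, so each $[g]$
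contributes the integral of $\phi_t(y(gz))$ over $\RR^\delta\times[1,e]$.
In this integral, we write $z=(b_g+y\xi,\,y)$ and
$w=\ln\big(y(1+|\xi|^2)\big)\geq0$. The volume element becomes
$d\xi\,dy/y$, and $y(gz)=\rho_g\,e^{-w}$ by Equation
\eqref{eq:inversion}. Hence
\[
\int_WF_t=\int_1^e\!\int_{\RR^\delta}
\Big(\sum_{[g]}\rho_g^{\,\delta}\,\chi_t(\ln\rho_g-w)\Big)
\,e^{-\delta w}\,\frac{d\xi\,dy}{y}+\bigO(1)\,.
\]
The inner sum lies between $S(t-w)-S(0)$ and $S(t+1-w)$. It is therefore
$S(t)+\bigO(1+w)$ by Equation \eqref{eq:increments}. The function
$(1+w)\,e^{-\delta w}$ is integrable, and by stereographic projection,
\[
\int_1^e\!\int_{\RR^\delta}e^{-\delta w}\,\frac{d\xi\,dy}{y}
=\int_1^e\frac{dy}{y^{\delta+1}}\int_{\RR^\delta}\frac{d\xi}{(1+|\xi|^2)^\delta}
=\frac{\Vol W}{V_\tau}\;\frac{\Vol(\SSS^\delta)}{2^\delta}\,.
\]
Thus $\int_WF_t=\frac{\Vol W\,\Vol(\SSS^\delta)}{2^\delta\,V_\tau}\,S(t)+\bigO(1)$,
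and the result follows from Equation \eqref{eq:box}.
\end{proof}

\section{Counting the common perpendiculars}\label{sec:count}

Let $\omega=\Vol(\BB^\delta)$. For two cusp charts $\sigma,\tau$ and for
$R\geq1$, let $Q_{\sigma,\tau}(R,T)$ be the number of $R$-reduced
elements $g\in\sigma^{-1}\Ga\tau$ such that $|a_g|\,|b_g|\leq\rho_g\,T$.
Implied constants may now also depend on $R$, but the main term below
depends on none of $\sigma,\tau,R$.

\begin{prop}\label{prop:reduced}
As $T\to+\infty$, we have
\[
Q_{\sigma,\tau}(R,T)=
\frac{2^{\delta-1}\,\delta\,\omega^2}{\Vol(\SSS^\delta)\,\Vol M}
\;T^\delta(\ln T)^2+\bigO(T^\delta\ln T)\,.
\]
\end{prop}

\begin{proof}
By Equation \eqref{eq:action}, the double class $[g]$ contributes
$E_g(\rho_gT)$, where
\[
E_g(X)=\card\big\{(p,q)\in(a_g+\La_\sigma)\times(b_g+\La_\tau)\;:\;
|p|,|q|\geq R,\ \ |p|\,|q|\leq X\big\}\,.
\]
This is $0$ if $X<1$. We claim that, uniformly in $g$ and in $X\geq1$,
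\begin{equation}\label{eq:dirichlet}
E_g(X)=\frac{\delta\,\omega^2}{V_\sigma V_\tau}\;X^\delta\ln X+\bigO(X^\delta)\,.
\end{equation}
We may assume that $X\geq R^2$, as otherwise $E_g(X)=0$ and $X$ is
bounded. By Gauss's argument, a translate of a fixed lattice of covolume
$V$ in $\RR^\delta$ has $\frac\omega V\,r^\delta+\bigO(r^{\delta-1})$
points with norm in $[R,r]$, uniformly in the translate and in $r\geq R$.
Counting the points $q$ first, we get
\[
E_g(X)=\sum_{p\,\in\,a_g+\La_\sigma,\ R\leq|p|\leq X/R}
\Big(\frac{\omega}{V_\tau}\,\frac{X^\delta}{|p|^\delta}
+\bigO\Big(\frac{X^{\delta-1}}{|p|^{\delta-1}}\Big)\Big)\,.
\]
Over the same range of $p$, Gauss's estimate and partial summation give
$\sum|p|^{-\delta}=\frac{\delta\,\omega}{V_\sigma}\ln X+\bigO(1)$ and
$\sum|p|^{1-\delta}=\bigO(X)$. This proves Equation \eqref{eq:dirichlet}.

We now sum Equation \eqref{eq:dirichlet}, with $X=\rho_gT$, over the
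double classes such that $\rho_gT\geq1$. Since
$\ln(\rho_gT)=\int_{-\ln\rho_g}^{\ln T}dt$, we obtain
\[
Q_{\sigma,\tau}(R,T)=\frac{\delta\,\omega^2}{V_\sigma V_\tau}\;
T^\delta\int_{-\infty}^{\ln T}S(t)\,dt+\bigO\big(T^\delta\,S(\ln T)\big)\,.
\]
The result follows from Proposition \ref{prop:mertens}, as $S$ vanishes
near $-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $\wt D^\pm$ be the lift of $D^\pm$ with stabiliser $\Ga^\pm$. Two
geodesic lines of $\hnr$ have a common perpendicular exactly when their
distance is positive. The counting function of \cite[\S 4]{PP2} is
\begin{equation}\label{eq:defN}
\N_{D^-,D^+}(s)=
\sum_{\substack{[\ga]\in\Ga^-\bs\Ga/\Ga^+\\ 0<d(\wt D^-,\,\ga\wt D^+)\leq s}}
\frac1{|\Ga^-\cap\ga\,\Ga^+\ga^{-1}|}\,.
\end{equation}
Choose isometries $\sigma_\pm$ with $\wt D^\pm=\sigma_\pm L$. The double
class of $\ga$ has $|\Ga^-|\,|\Ga^+|/|\Ga^-\cap\ga\,\Ga^+\ga^{-1}|$
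elements. Hence $|\Ga^-|\,|\Ga^+|\,\N_{D^-,D^+}(s)$ is exactly the
cardinality of
\[
A(s)=\{g\in\sigma_-^{-1}\Ga\sigma_+\;:\;0<d(L,gL)\leq s\}\,.
\]

Since $D^\pm$ is divergent, both $\sigma_\pm$ and $\sigma_\pm J$ are cusp
charts. For $i,j\in\{0,1\}$, the map $g\mapsto J^igJ^j$ is a bijection
from $\sigma_-^{-1}\Ga\sigma_+$ to
$G_{ij}=(\sigma_-J^i)^{-1}\Ga(\sigma_+J^j)$. Let
$Q_{ij}=Q_{\sigma_-J^i,\,\sigma_+J^j}$. By Proposition
\ref{prop:mertens}, we may fix $R\geq3$ that bounds $\rho$ on the four
sets $G_{ij}^*$. With $T_\pm=\frac12(\cosh s\pm1)$, we claim that
\[
\sum_{i,j}Q_{ij}(R,T_-)\;\leq\;\card A(s)\;\leq\;\sum_{i,j}Q_{ij}(1,T_+)\,.
\]
Indeed, if $g\in A(s)$, then some flip $J^igJ^j$ is $1$-reduced by Lemma
\ref{lem:geom} (ii), and it is counted in $Q_{ij}(1,T_+)$ by Lemma
\ref{lem:geom} (i). Conversely, let $g\in\sigma_-^{-1}\Ga\sigma_+$ be
such that $J^igJ^j$ is counted in $Q_{ij}(R,T_-)$. Then $d(L,gL)\leq s$
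by Lemma \ref{lem:geom} (i). By Lemma \ref{lem:geom} (iii), this distance
is positive and the pair $(i,j)$ is determined by $g$. The claim follows.

Since $T_\pm=\frac14e^s+\bigO(1)$, Proposition \ref{prop:reduced} gives
the same estimate for both bounds:
\[
\card A(s)=4\cdot
\frac{2^{\delta-1}\,\delta\,\omega^2}{\Vol(\SSS^\delta)\,\Vol M}\cdot
\frac{s^2e^{\delta s}}{4^\delta}+\bigO(s\,e^{\delta s})\,.
\]
We divide by $|\Ga^-|\,|\Ga^+|$ and recall that $\delta=n-1$.
\end{proof}

\begin{rema}\label{rem:constant}
In the notation of \cite{PP2}, the pointwise stabiliser of $\wt D^\pm$
has order $m(D^\pm)$, and $\iota_{\rm rev}(D^\pm)$ is $1$ if an element
of $\Ga$ swaps the endpoints of $\wt D^\pm$ and $2$ otherwise. Thus
$|\Ga^\pm|=2\,m(D^\pm)/\iota_{\rm rev}(D^\pm)$. With Euler's Gamma
function, we have $\Vol(\BB^{n-1})=\pi^{\frac{n-1}2}/\Ga(\frac{n+1}2)$
and $\Vol(\SSS^{n-1})=2\pi^{\frac n2}/\Ga(\frac n2)$. The leading
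coefficient in Theorem \ref{theo:main} therefore equals
\[
\frac{(n-1)\;\pi^{\frac n2-1}\;\Ga(\frac n2)\;
\iota_{\rm rev}(D^-)\;\iota_{\rm rev}(D^+)}
{2^{n+1}\;\Ga(\frac{n+1}2)^2\;m(D^-)\;m(D^+)\;\Vol M}\,,
\]
as in \cite[Theorem 7]{PP2}. For $\PSL_2(\ZZ)$ and the imaginary axis,
where $|\Ga^\pm|=2$ and $\Vol M=\frac\pi3$, it is $\frac3{2\pi^2}$, in
agreement with \cite{Ing}.
\end{rema}

\end{document}
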